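\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ti}{\mathrm{TI}}

\title{A martingale proof of perfect simulation\\ by clans of ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short proof that the clan-of-ancestors algorithm of Ferrari,
Fern\'andez and Garcia gives exact samples of finite windows of an
infinite-volume point process. The hypothesis is theirs: clans are almost
surely finite. Earlier proofs identify the output by solving the problem in
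finite volume and passing to a limit. We work directly in infinite volume.
Stop the backward search at time $-t$, insert the target measure there, and
compute the mean of an observable at time zero. As $t$ grows, deaths make this
mean drift and newly found ancestors make it jump. The two effects cancel on
average, and this identifies the output. The argument uses only the Mecke
formula and the independence properties of the Poisson process. It needs
neither reversibility nor estimates on the size of the clans.
\end{abstract}

\section{Introduction}

A simulation is called \emph{perfect} when it stops after finitely many steps
and its output has exactly the prescribed law. Coupling from the past (Propp
and Wilson, 1996) achieves this by waiting for trajectories to merge, and its
dominated version (Kendall and M\o ller, 2000) covers point processes in
bounded regions. Ferrari, Fern\'andez and Garcia (2002), cited below as FFG,
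gave a scheme for infinite volume. Individuals attempt to be born according to
a space-time Poisson process. One searches backwards for the attempts that can
affect a given window at time zero, the \emph{clan of ancestors}, and then
decides, from oldest to youngest, which of them succeed.

The main result of FFG, their Theorems 1 and 2, is that this scheme is correct
whenever clans are finite. The successful attempts form the desired
birth-and-death process, its marginal is the target measure $\mu$, and the
backward search is a Markov process with explicit rates.

The substantial point is the identification of the marginal. Fern\'andez,
Ferrari and Garcia (2001) obtain it for contours in three stages. They cut the
finite-volume process at regeneration times, recognize its marginal by
reversibility and the ergodic theorem for Markov chains, and let the volume
grow. FFG recall the finite-volume part, and devote their appendix to the
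forward and backward rates, which they compute by small-time expansions.
Armend\'ariz, Ferrari, Groisman and Leonardi (2014) follow the same route for
random permutations. Saglietti (2015) and Fern\'andez, Groisman and Saglietti
(2015) extend it to general diluted gases with boundary conditions. Garcia and
Kurtz (2006) use instead stochastic equations and a Markov mapping theorem, and
obtain ergodicity under a contraction condition on the rates.

In this paper we prove both theorems of FFG by an argument with the following
features:
\begin{itemize}
\item The marginal is identified by one martingale computation. There is no
  finite-volume process, regeneration time, boundary condition or ergodic
  theorem in it.
\item All we use about $\mu$ is a bound on its mean and the fact that it
  annihilates the generator. Measures with a density, Gibbs measures and
  invariant measures are therefore treated at once.
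\item The formulas are exact in time. There are no remainder terms to estimate.
\end{itemize}

The construction and the algorithm are those of FFG. Our computation of the
rates is ordinary Poisson calculus, close to that of Garcia and Kurtz (2006).
The martingale is a form of the classical duality argument, which interpolates
between a forward and a backward process (Ethier and Kurtz, 1986, Section 4.4).
Dual processes whose values are functions go back to Dawson and Hochberg
(1982). That a measure annihilating the generator is invariant is known for
well-posed martingale problems (Echeverr\'ia, 1982), a result we do not use.
Our contribution is to observe that the backward search itself supplies the
dual process, and that finiteness of the clans is exactly what the duality
argument needs.

Sections \ref{s:point} and \ref{s:bd} describe the measures and the dynamics
and state Theorem \ref{t1}. Section \ref{s:perc} comments on its hypotheses,
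and Section \ref{s:sim} contains Theorem \ref{t2} and the algorithm. The proofs
are in the Appendix.

\section{Point processes}\label{s:point}

Let $\G$ be a standard Borel space of \emph{individuals}, with a
$\sigma$-finite measure $\nu$. A \emph{window} is a measurable set $V\subset\G$
with $\nu(V)<\infty$, for instance the set of grains, calls or contours that
meet a bounded region $\Lambda$. Fix windows $\G_k\uparrow\G$, and let $\cS$ be
the space of counting measures on $\G$ that are finite on each $\G_k$.

We write $\xi_V$ for the restriction of $\xi\in\cS$ to $V$. A function $F$ on
$\cS$ is \emph{local}, with window $V$, if it is bounded and measurable and
$F(\xi)=F(\xi_V)$. A probability measure $\pi$ on $\cS$ is determined by the
integrals $\pi(F)$ of local functions.

\paragraph*{Poisson processes}
A Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$ satisfies the
\emph{Mecke formula} (Last and Penrose, 2017, Theorem 4.1):
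\begin{equation}\label{mecke}
 \E\int\Pi(dx)\,h(x,\Pi-\delta_x)=\int\lambda(dx)\,\E\,h(x,\Pi).
\end{equation}
This holds for measurable $h\ge0$, and hence for signed $h$ when the right side
is finite for $|h|$.

\paragraph*{Interacting processes}
The target measures have the form $d\mu=\Psi\,d\mu^0$, where $\mu^0$ is a
Poisson law and $\Psi(\xi+\delta_\gamma)\le\Delta\,\Psi(\xi)$ for a constant
$\Delta$. We normalize $\nu$ so that $\mu^0$ has intensity $\nu/\Delta$. Thus
our $\nu$ is the $\bar\nu$ of FFG. In many examples $\Psi$ is defined only on
finite configurations. One then puts $d\mu_V=Z_V^{-1}\Psi\,d\mu_V^0$, with
$\mu^0_V$ the Poisson law on the window $V$, and the target is the limit of
$\mu_V$ as $V\uparrow\G$.

\section{Birth-and-death processes}\label{s:bd}

\subsection{Definition and equilibrium}

The dynamics is specified by a measurable acceptance probability
$M:\G\times\cS\to[0,1]$ and a measurable incompatibility matrix
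$I:\G\times\G\to\{0,1\}$, not necessarily symmetric, such that
\begin{equation}\label{local}
 M(\gamma|\xi)=M(\gamma|\xi_{N(\gamma)}),
 \qquad N(\gamma):=\{\theta:I(\gamma,\theta)=1\}.
\end{equation}
FFG set $I(\gamma,\theta)=1$ when adding $\theta$ can change
$M(\gamma|\cdot)$. Then \eqref{local} is automatic for finite $\xi$, and for
infinite $\xi$ it is the convention on which their cleaning procedure rests.

The generator is $L=L^++L^-$, where
\begin{align*}
 L^+F(\xi)&=\int\nu(d\gamma)\,M(\gamma|\xi)\,[F(\xi+\delta_\gamma)-F(\xi)],\\
 L^-F(\xi)&=\int\xi(d\gamma)\,[F(\xi-\delta_\gamma)-F(\xi)].
\end{align*}
If $F$ is local with window $V$, then $|L^+F|\le2\|F\|_\infty\nu(V)$ and
$|L^-F(\xi)|\le2\|F\|_\infty\xi(V)$. Call a probability measure $\pi$ on $\cS$
\emph{balanced} if
\begin{equation}\label{bal}
 \int\xi(V)\,\pi(d\xi)\le\nu(V)\quad\text{for all windows }V,
 \qquad \pi(LF)=0\quad\text{for all local }F.
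\end{equation}

To simulate $d\mu=\Psi\,d\mu^0$ one chooses $M$ so that
$\Psi(\xi+\delta_\gamma)=\Delta\,M(\gamma|\xi)\,\Psi(\xi)$. The Mecke formula
for $\mu^0$ then gives
\begin{equation}\label{gnz}
 \int\mu(d\xi)\int\xi(d\gamma)\,g(\gamma,\xi-\delta_\gamma)
 =\int\mu(d\xi)\int\nu(d\gamma)\,M(\gamma|\xi)\,g(\gamma,\xi).
\end{equation}
The choices $g=\one\{\gamma\in V\}$ and $g=F(\xi+\delta_\gamma)-F(\xi)$ yield
the two conditions in \eqref{bal}. Hence \emph{$\mu$ is balanced}. This
verification is standard; see Garcia and Kurtz (2006, Section 1.2). It applies
to every infinite-volume Gibbs measure, that is, to every solution of
\eqref{gnz} (Nguyen and Zessin, 1979).

\subsection{Graphical construction}

A \emph{cylinder} $C=(\gamma,b,s,z)$ has a basis $\gamma\in\G$, a birth time
$b\in\R$, a lifetime $s>0$ and a flag $z\in[0,1]$. It is \emph{alive} during
$[b,b+s)$. Let $\C$ be a Poisson process of cylinders with intensity
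\[
 \nu(d\gamma)\,db\;e^{-s}ds\,dz .
\]
Almost surely its birth and death times are all distinct. We say that
$C'=(\gamma',b',s',z')$ is a \emph{parent} of $C$ if $\gamma'\in N(\gamma)$,
$b'<b$, and $C'$ is alive at time $b$. The \emph{ancestors} of $C$ are its
parents, their parents, and so on. Together they form the \emph{clan} of $C$.

Each cylinder is to be \emph{kept} or \emph{erased}, according to the rule
\begin{equation}\label{rule}
 C\text{ is kept}\iff z<M(\gamma|\eta_{b-}),
 \qquad
 \eta_t:=\sum_{C\text{ kept and alive at }t}\delta_\gamma .
\end{equation}
Here $\eta_{b-}$ counts the kept cylinders that are born before $b$ and have
not died before $b$. To start from $\xi\in\cS$ at time $0$, we discard the
cylinders born before $0$ and give the individuals of $\xi$ independent
exponential lifetimes of mean one. These initial cylinders are kept without a
test.

\begin{thm}\label{t1}\mbox{}
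\begin{itemize}
\item[(i)] Suppose that, almost surely, each cylinder born after time $0$ has
  finitely many ancestors born after time $0$. Then, for every initial
  configuration $\xi$, rule \eqref{rule} has exactly one solution on
  $[0,\infty)$. It is found by testing these ancestors in order of birth. The
  process $(\eta_t)$ is Markov with generator $L$, in the sense that
  \[
   F(\eta_t)-\int_0^tLF(\eta_r)\,dr
  \]
  is a martingale whenever $F$ is local with window $V$ and $\xi(V)<\infty$.
\item[(ii)] Suppose that, almost surely, every clan is finite. Then rule
  \eqref{rule} has exactly one solution on $\R$. It is found by testing each
  clan in order of birth. The process $(\eta_t)_{t\in\R}$ is stationary and
  Markov, with the transition probabilities of (i). Every balanced measure is
  equal to the law of $\eta_t$. In particular, $\eta_t$ has law $\mu$.
\end{itemize}
\end{thm}

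The other usual descriptions of the target measure follow from this one.

\begin{cor}
Under the hypothesis of (ii), the law of $\eta_0$ is the only invariant
probability measure of the process in (i). If $M$ comes from a weight $\Psi$ on
finite configurations, then $\mu_{V_n}(f)\to\E f(\eta_0)$ for all local $f$ and
all windows $V_n\uparrow\G$.
\end{cor}

\section{Oriented percolation}\label{s:perc}

The hypotheses of Theorem \ref{t1} say that the oriented graph joining each
cylinder to its parents has no infinite backward clusters. For a given cylinder
$(\gamma,b,s,z)$ with $b>0$, the number of parents born after $0$ is Poisson
with mean $(1-e^{-b})\,\nu(N(\gamma))$. By \eqref{mecke}, either hypothesis
therefore implies that
\begin{equation}\label{nbhd}
 N(\gamma)\text{ is a window for $\nu$-almost every }\gamma .
\end{equation}

For completeness we recall the sufficient condition of FFG, which is not needed
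in the proofs. Suppose that $\int_{N(\gamma)}q\,d\nu\le\alpha\,q(\gamma)$ for
all $\gamma$, with $q:\G\to[1,\infty)$ measurable and $\alpha<\infty$. Iterating
\eqref{mecke}, the mean number of chains of $n$ successive parents starting
from $(\gamma,b,s,z)$ is at most $q(\gamma)\,\alpha^n$. For chains born after
$0$ it is at most $q(\gamma)(\alpha b)^n/n!$. Summing over $n$ shows that the
hypothesis of (i) holds, and that the hypothesis of (ii) holds if $\alpha<1$.

\section{Perfect simulation of the invariant measure}\label{s:sim}

Fix a window $V$. Let $\A$ consist of the cylinders of $\C$ that have basis in
$V$ and are alive at time $0$, together with all their ancestors. Let $\A_t$
and $\A_{t-}$ be the parts of $\A$ born in $[-t,0]$ and in $(-t,0]$. For a set
$\HH$ of cylinders born no later than $0$, put
\[
 \G(\HH):=V\cup\bigcup_{C'\in\HH}N(\gamma'),\qquad
 \ti(\HH,\theta):=\inf\bigl(\{0\}\cup\{b':C'\in\HH,\ \theta\in N(\gamma')\}\bigr).
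\]
Under the hypothesis of Theorem \ref{t1}(ii), the set $\A$ is almost surely
finite, and $\G(\A)$ is a window by \eqref{nbhd}.

Call a cylinder $(\theta,-t,s,z)$, older than those of $\HH$, \emph{relevant to
$\HH$} if
\[
 \theta\in\G(\HH)\quad\text{and}\quad s>t+\ti(\HH,\theta).
\]
This says precisely that it is a parent of a member of $\HH$, or that it has
basis in $V$ and is alive at $0$. Since parents are older than their children,
$\A_{t-}$ is a function of the cylinders born after $-t$, and
\begin{equation}\label{member}
 \text{a cylinder of $\C$ born at $-t\le0$ is in $\A$}
 \iff\text{it is relevant to }\A_{t-}.
\end{equation}

\paragraph*{The backward search}
Start with $\HH=\emptyset$ and $\tau=0$.
\begin{enumerate}
\item Generate a Poisson process on $\G(\HH)\times(\tau,\infty)$ with
  intensity\footnote{The intensities displayed in the algorithm of FFG have the
  opposite sign in front of $\ti$. The sign used here is the one given by the
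  evolution equation in their Theorem 2.}
  \begin{equation}\label{rate}
   \nu(d\theta)\;e^{-(t+\ti(\HH,\theta))}\,dt .
  \end{equation}
  Stop if it is empty. Otherwise let $(\theta,t)$ be its point with smallest $t$.
\item Add to $\HH$ the cylinder $(\theta,-t,\,t+\ti(\HH,\theta)+R,\,Z)$, with
  $R$ exponential of mean one and $Z$ uniform on $[0,1]$, both independent of
  the rest. Set $\tau=t$ and return to 1.
\end{enumerate}

\begin{thm}\label{t2}
The process $(\A_t)_{t\ge0}$ is Markov, starts from $\emptyset$ and increases
to $\A$. Let $F$ be a bounded measurable function of a set of cylinders,
depending only on those with basis in some window. Then
$F(\A_t)-\int_0^tK_rF(\A_r)\,dr$ is a martingale, where
\[
 K_rF(\HH):=\int_{\G(\HH)}\nu(d\theta)\int_{r+\ti(\HH,\theta)}^\infty e^{-s}ds
 \int_0^1dz\,\bigl[F(\HH\cup\{(\theta,-r,s,z)\})-F(\HH)\bigr].
\]
If clans are almost surely finite, the backward search stops almost surely and
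its output has the law of $\A$.
\end{thm}

The martingale property is the evolution equation of FFG in integrated form.

\paragraph*{Cleaning}
Apply the test \eqref{rule} to the output of the search, in order of birth.
Return the bases in $V$ of the kept cylinders alive at time $0$. By Theorems
\ref{t1} and \ref{t2}, the result has the law of $\xi_V$ under $\mu$.

\section{Conclusion}

The backward search is usually seen as a way to compute a stationary process
whose law has been identified by other means. The proof below shows that the
search identifies that law by itself. The result holds for every $M$ satisfying
\eqref{local}, whether or not it comes from a density. The range of the
algorithm is unchanged: birth rates must be dominated by $\nu$, and clans must
be finite.

\appendix
\section{Proofs}

\subsection*{Proof of Theorem \ref{t1}}

\paragraph*{Construction}
By \eqref{local}, the test of a cylinder involves only its parents, and a
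parent has a strictly smaller clan than its child. Induction on the size of the
clan shows that \eqref{rule} has exactly one solution, computed as stated. In
case (i) we count only ancestors born after $0$. To define the solution on
every realization, we erase any cylinder for which this count is infinite.

The solution is \emph{causal}: the trajectory before time $t$ does not change
if we add cylinders born from $t$ on, or move a death time within $[t,\infty)$.
In case (ii) the solution commutes with time shifts, so it is stationary.

Now condition on the births, with their bases and flags, and the deaths up to
time $t$. The remaining lifetimes of the cylinders alive at $t$ are independent
exponentials, and the cylinders born later form an independent Poisson process.
By uniqueness, $(\eta_{t+r})_{r\ge0}$ is the process of (i) built from these
data and started at $\eta_t$. This is the Markov property, in both cases.

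\paragraph*{The generator}
Let $F$ be local with window $V$, and let $\xi(V)<\infty$. Then
$F(\eta_t)-F(\xi)$ is the sum of the jumps caused by cylinders with basis in
$V$ born in $[0,t]$. Their number has finite mean, so all sums below are
absolutely integrable. The births contribute
\[
 \sum_{C\in\C:\,0<b\le t}\one\{z<M(\gamma|\eta_{b-})\}\,
 [F(\eta_{b-}+\delta_\gamma)-F(\eta_{b-})].
\]
By causality and \eqref{mecke}, this has mean $\E\int_0^tL^+F(\eta_r)\,dr$.

For the deaths we use that an exponential variable $S$ of mean one satisfies
$\E h(S)=\E\int_0^Sh(r)\,dr$ for bounded $h$. Take a cylinder $C$ and condition
on everything except its lifetime $S$. Let $h(r)$ be the contribution its death
would make if its lifetime were $r$. For $r\le S$, causality gives
\[
 h(r)=\one\{C\text{ kept},\ b+r\le t\}\,
 [F(\eta_{(b+r)-}-\delta_\gamma)-F(\eta_{(b+r)-})].
\]
Summing over $C$, the deaths contribute $\E\int_0^tL^-F(\eta_r)\,dr$ on
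average. Hence
\begin{equation}\label{dynkin}
 \E F(\eta_t)-F(\xi)=\int_0^t\E\,LF(\eta_r)\,dr .
\end{equation}
Together with the Markov property, this is the martingale property.%
\footnote{If $\xi(N(\gamma))<\infty$ for almost every $\gamma$, then
\eqref{dynkin} can be differentiated at every $t$. Indeed, by \eqref{nbhd} the
process is almost surely constant on $V\cup N(\gamma)$ near any given time, so
the integrand is continuous by dominated convergence.}

\paragraph*{The marginal}
Assume that clans are finite. Let $\pi$ be balanced, let $f$ be local with
window $V$, and let $\A$ be as in Section \ref{s:sim}. We show that
$\pi(f)=\E f(\eta_0)$.

Given a finite set $\HH$ of cylinders born in $[-t,0]$, place the configuration
$\xi$ at time $-t$, with independent exponential lifetimes. Then test the
cylinders of $\HH$ in order of birth, and evaluate $f$ at time $0$. Let
$u_t^\HH(\xi)$ be the mean of the result over the lifetimes of $\xi$. This
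function is bounded by $\|f\|_\infty$ and depends only on $\xi_{\G(\HH)}$. It
has three properties.
\begin{itemize}
\item[(a)] Starting earlier, with the same $\HH$, only gives the individuals of
  $\xi$ more time to die. So $u^\HH_{t+h}=e^{hL^-}u_t^\HH$, where $e^{hL^-}$ is
  the pure death semigroup. When $\xi(\G(\HH))<\infty$ this involves only a
  finite Markov chain, and
  \[
   \partial_tu_t^\HH(\xi)=L^-u_t^\HH(\xi).
  \]
\item[(b)] Let $C=(\gamma,-t,s,z)$ be older than the cylinders of $\HH$. If
  $z\ge M(\gamma|\xi)$ it is erased. Otherwise it acts as one more individual
  of $\xi$, with lifetime $s$. So
  \[
   \int_0^\infty e^{-s}ds\int_0^1dz\,
   \bigl[u_t^{\HH\cup\{C\}}(\xi)-u_t^\HH(\xi)\bigr]
   =M(\gamma|\xi)\,\bigl[u_t^\HH(\xi+\delta_\gamma)-u_t^\HH(\xi)\bigr].
  \]
\item[(c)] If this $C$ is not relevant to $\HH$, it is seen neither by $f$ nor
  by any test of $\HH$. So $u_t^{\HH\cup\{C\}}=u_t^\HH$.
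\end{itemize}

Consider the bounded process
\[
 X_t:=\pi\bigl(u_t^{\A_t}\bigr).
\]
It starts at $X_0=\pi(f)$, and it converges almost surely to $f(\eta_0)$.
Indeed, $\A_t=\A$ for large $t$, and $\pi$-almost every $\xi$ has finitely many
individuals in the window $\G(\A)$. With probability tending to one, these all
die before time $0$ and before the first birth in $\A$. Testing $\A$ then
produces $\eta_0$ on $V$.

Let $\tau_n:=n\wedge\inf\{t:\nu(\G(\A_t))>n\}$. Between the jumps of $\A_t$ we
apply (a), using the mean bound in \eqref{bal} to integrate against $\pi$.
Adding the jumps gives
\[
 X_{\tau_n}-X_0=\int_0^{\tau_n}\pi\bigl(L^-u_t^{\A_t}\bigr)\,dt
 +\sum_{\substack{C=(\gamma,-t,s,z)\in\C\\0<t\le\tau_n}}
 \pi\bigl(u_t^{\A_{t-}\cup\{C\}}-u_t^{\A_{t-}}\bigr).
\]
The sum may run over all of $\C$ because, by \eqref{member} and (c), cylinders
outside $\A$ contribute zero.

The condition $t\le\tau_n$ means that $t\le n$ and $\nu(\G(\A_{t-}))\le n$. Like
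$\A_{t-}$ itself, it does not involve $C$. Each term of the sum is at most
$2\|f\|_\infty$ in absolute value and vanishes unless $\gamma\in\G(\A_{t-})$.
Thus the sum is absolutely integrable, and so is the integral, each with bound
$2\|f\|_\infty n^2$. By \eqref{mecke} and (b), the sum has mean
$\E\int_0^{\tau_n}\pi(L^+u_t^{\A_t})\,dt$. Therefore
\[
 \E X_{\tau_n}-\pi(f)=\E\int_0^{\tau_n}\pi\bigl(Lu_t^{\A_t}\bigr)\,dt=0,
\]
because $u_t^{\A_t}$ is local and $\pi$ is balanced. Since $\G(\A)$ is a
window, $\tau_n=n$ for all large $n$. Bounded convergence gives
$\E f(\eta_0)=\pi(f)$. \qed

\subsection*{Proof of the Corollary}

The law of $\eta_0$ is invariant, by stationarity and the Markov property. We
check that any invariant $\pi$ is balanced. Start the process from $\pi$, and
let $U\subset\G_k$. Then $\eta_t(U)$ is at most the number of initial survivors
in $U$, which tends to zero, plus a Poisson variable of mean $\nu(U)$. Letting
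$t\to\infty$ gives $\int(\xi(U)\wedge m)\,\pi(d\xi)\le\nu(U)$ for every $m$. The
mean bound follows by monotone convergence. Integrating \eqref{dynkin} against
$\pi$ now gives $\pi(LF)=0$.

For the second claim, delete the cylinders with basis outside $V_n$. Clans can
only shrink, and $\mu_{V_n}$ is balanced for the restricted model. By Theorem
\ref{t1} it is the law of the restricted process at time $0$. This
configuration agrees with $\eta_0$ on the window of $f$ as soon as $V_n$
contains the finitely many bases of $\A$. \qed

\subsection*{Proof of Theorem \ref{t2}}

Clearly $\A_0=\emptyset$ almost surely and $\A_t\uparrow\A$. The members of
$\A$ born before $-t$ are the cylinders born before $-t$ that are relevant to
$\A_t$, together with their ancestors. They are determined by $\A_t$ and by a
part of $\C$ independent of the cylinders born from $-t$ on. This is the Markov
property.

By \eqref{member}, for $t<t'$,
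\[
 F(\A_{t'})-F(\A_t)=
 \sum_{\substack{C=(\theta,-r,s,z)\in\C\\t<r\le t'}}
 \one\{C\text{ relevant to }\A_{r-}\}\,
 \bigl[F(\A_{r-}\cup\{C\})-F(\A_{r-})\bigr].
\]
Only cylinders with basis in the window of $F$ contribute, and $\A_{r-}$ does
not involve $C$. Condition on the cylinders born from $-t$ on, and apply
\eqref{mecke} to the older ones. The sum then has the same conditional mean as
$\int_t^{t'}K_rF(\A_r)\,dr$. This is the martingale property.

Finally, suppose that clans are finite. Let $\HH$ be the $n$ youngest cylinders
of $\A$, the oldest of them born at $-\tau$ (with $\tau=0$ if $n=0$). In
reversed time $\tau$ is a stopping time, so the cylinders born before $-\tau$
still form a Poisson process, independent of $\HH$. By \eqref{member}, the next
member of $\A$ is the youngest of them that is relevant to $\HH$, if there is
one. Integrating $e^{-s}ds$ over $s>t+\ti(\HH,\theta)$ gives the intensity
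\eqref{rate}, whose total mass is at most $\nu(\G(\HH))<\infty$. The excess
lifetime is exponential and the flag is uniform. This is one step of the
search. By induction on $n$, the search lists the cylinders of $\A$ with their
correct joint law. It stops because $\A$ is finite. \qed

\end{document}
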